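# Distributional treatment effect with one proxy per latent trait

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint distribution of two potential outcomes can be recovered when they are independent given latent traits that are measured by proxies. The standard nonparametric argument needs two proxies for every trait. I show that one is enough when there are at least two traits and the untreated outcome depends on them through an additive index. The traits are continuous and dependent, with rectangular support, and may drive selection into treatment. The measurement errors are unknown and nonclassical. The treated outcome may depend on the traits in any way, so no rank invariance is imposed. The proof turns the index restriction into a linear equation for the unknown measurement operators and finds all of its solutions. It also identifies additive regressions with nonclassical errors in all variables, without side information. Under smoothness conditions, I obtain a nearly parametric rate and confidence intervals based on a normal approximation.

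**Keywords:** distributional treatment effect, nonclassical measurement error, proximal inference, additive index, Neyman orthogonality.

## 1 Introduction

An experiment shows each unit under a single treatment status. It reveals the marginal distributions of the potential outcomes $Y(1)$ and $Y(0)$, but not how they are coupled. Yet the coupling determines how many people a program harms, how dispersed its gains are, and who receives them.

Building on Carneiro et al. (2003), Shin (2026) recovers the coupling by assuming that the potential outcomes are independent given a latent variable with two proxies. In the leading case this variable is a scalar rank shared by both outcomes, which leaves no room for comparative advantage. A vector of $p$ latent traits removes that restriction. However, the identification argument, due to Hu and Schennach (2008), then requires two proxy vectors of dimension $p$, whereas a baseline survey often measures each trait only once. In addition, Shin (2026) develops inference for a finitely supported latent variable and leaves the continuous case open.

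The goal of this paper is to dispense with the second set of proxies and to conduct inference with continuous traits. Consider traits $A_1,\dots,A_p$ and the model

$$
Y(0)=G_0\Big(\sum_{j=1}^p\phi_j(A_j),\varepsilon^0\Big),\qquad Y(1)=G_1(A_1,\dots,A_p,\varepsilon^1),\qquad X_j=\chi_j(A_j,e_j). \tag{1}
$$

The shocks are independent, each $\phi_j$ is bounded and strictly monotone, and every function and distribution is unknown. Under a support condition and an invertibility condition on the measurements, I show that the joint distribution of $(Y(1),Y(0))$ is identified whenever $p\ge2$. The conclusion is false for $p=1$. Thus a second trait helps identification, even though no trait is measured twice.

Diagonalization is unavailable here, since no two observed variables measure the same latent variable. Instead, I use the one relation that links the latent variables: the index is the sum of its components. This relation yields a linear equation, with observable coefficients, for the operators that represent multiplication by each latent variable. The main technical result is that the equation determines these operators up to location and scale.

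In implementation, I use a minimum distance estimator followed by an orthogonal correction. Over smooth classes, the error is of order $n^{-1/2+\eta}$ for every $\eta>0$, and the resulting confidence intervals are uniformly valid.

This paper contributes to the literature on distributional treatment effects (DTE), which includes Heckman et al. (1997) and the bounds of Fan and Park (2010) and Frandsen and Lefgren (2021). Relative to Carneiro et al. (2003), I do not assume a linear factor model. Relative to Shin (2026), I halve the number of proxies for multidimensional heterogeneity. The price is the index restriction, the support condition and a stronger form of completeness. Neither model contains the other.

This paper also contributes to the measurement error and proximal inference literature. Results in the tradition of Kruskal (1977) use several measurements of the same latent variable: see Hu and Schennach (2008), Cunha et al. (2010), Miao et al. (2018), Deaner (2023) and Guo et al. (2026). Without side information, Reiersøl (1950) and Schennach and Hu (2013) treat one regressor with classical error. Chen et al. (2009) and Hu et al. (2022) allow nonclassical error in one regressor, with an additive regression error. Ben-Moshe (2021) treats several regressors in a linear model with classical errors, and points to the nonlinear multivariate case as unresolved. To my knowledge, Theorem 1 is the first result for several continuous regressors, each measured once with nonclassical error.

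The linear equation that I use defines the *derivations* of a tensor. Brooksbank et al. (2024) use derivations to find hidden sparsity patterns in finite arrays, and the algebraic idea is theirs and their predecessors'. What is new here is the determination of all derivations of a continuous latent model, the stability of this result, and the statistical consequences.

Section 2 presents the model, Section 3 identification, and Section 4 estimation and inference. Proofs are in the Appendix.

## 2 Model

We observe a random sample of $(Y,D,X)$, where $D\in\{0,1\}$, $Y=DY(1)+(1-D)Y(0)$ and $X=(X_1,\dots,X_p)\in\mathbb R^p$. The latent traits are $U=(U_1,\dots,U_p)$. A *structure* is a joint distribution of $(Y(1),Y(0),D,X,U)$.

**Assumption 1** *(assignment/conditional independence).* Given $U$, the variables $Y(1),Y(0),D,X_1,\dots,X_p$ are mutually independent. The conditional distribution of $X_j$ depends only on $U_j$, and $0<\Pr\{D=1\mid U\}<1$ almost surely.

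**Assumption 2** *(additive index).* $U$ is bounded, and the distribution of $Y(0)$ given $U$ depends only on $U_0:=U_1+\dots+U_p$.

Writing the index as a plain sum is a normalization: in (1), take $U_j=\phi_j(A_j)$. The raw traits $A_j$ need not be bounded. Neither assumption restricts how $Y(1)$ depends on $U$.

Let $W_0=Y(0)$ and $W_j=X_j$, so that $W_j$ is a measurement of $U_j$ for $j=0,\dots,p$. Define

$$L_jq=\mathbf E[q(W_j)\mid U_j].$$

Fix a linear space $\mathcal F$ of bounded Borel functions on $\mathbb R$. It must contain $C_b^\infty$, the smooth functions that are bounded together with each of their derivatives.

**Assumption 3** *(smooth completeness).* For every $j=0,\dots,p$, $q\in\mathcal F$ and $f\in C^\infty(\mathbb R)$, there is $\tilde q\in\mathcal F$ such that $L_j\tilde q=f(U_j)\,L_jq$ almost surely.

Taking $q=1$, every smooth function of $U_j$ has an unbiased estimator based on $W_j$. The estimator need not be known. Assumption 3 is stronger than completeness, and it excludes purely normal errors on a continuous trait. It holds in the following cases.

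**Proposition 1.** *Let $V$ take values in a compact interval $I$. A measurement $W$ of $V$ satisfies Assumption 3 in each case below, with $\mathcal F=C_b^\infty$ in (a) and (b), and with $\mathcal F$ all bounded Borel functions in (c).*

- *(a) $W=V+e$, with $e$ independent of $V$ and either uniform or such that $|\mathbf Ee^{ite}|\ge c(1+|t|)^{-a}$ for some $a,c>0$.*
- *(b) Given $V=v$, the law of $W$ is $\pi(v)\,\mathrm{Law}(v+e)+k(w,v)\,dw$. Here $e$ is zero or Laplace, $\pi>0$ and $k\ge0$ are smooth, and $k$ and each of its derivatives are bounded by integrable functions of $w$. Moreover, the measurement is complete: $\int\Pr\{W\in\cdot\mid V=v\}\nu(v)\,dv=0$ implies $\nu=0$ for $\nu\in L^1(I)$.*
- *(c) $W=V$ with a fixed probability $\pi>1/2$, and otherwise $W$ is drawn from an arbitrary distribution depending on $V$.*

In (b), $\pi$ may be arbitrarily small and $k$ is otherwise unrestricted. In this large nonclassical family, completeness is therefore all that is needed. Assumption 3 is also unaffected by a smooth change of the scale on which a trait is expressed.

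**Assumption 4** *(support).* $p\ge2$, and $U$ has a density that is positive almost everywhere on a product of compact intervals $I_1\times\dots\times I_p$ and zero elsewhere.

The density need not be smooth, bounded, or bounded away from zero. The traits may be independent or strongly dependent.

**Example 1** *(comparative advantage).* Workers have a cognitive and a manual skill, each tested once. Untreated earnings are a noisy function of a CES aggregate of the two skills. A training program moves workers to jobs that reward the skills differently. The systematic parts of $Y(1)$ and $Y(0)$ then rank workers differently.

**Example 2** *(mismeasured confounders).* Patients are treated on the basis of $p$ risk factors, each recorded once with error. Untreated health depends on an additive risk score. There are no negative controls or validation data.

### 2.1 Distributional treatment effect parameters

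I consider parameters $\theta=\mathbf E[H(Y(1),Y(0))]$. With $\Delta=Y(1)-Y(0)$, they include the moments of $\Delta$ and its distribution function $F_\Delta$. In particular, they include the share of winners $1-F_\Delta(0)$. Under Assumption 1, $\theta$ is determined by the distribution of $U$ and the distributions of $Y(1)$ and $Y(0)$ given $U$.

## 3 Identification

The untreated subpopulation reveals

$$P(q_0,\dots,q_p)=\mathbf E\Big[\prod_{j=0}^pq_j(W_j)\,\Big|\,D=0\Big]=\mathbf E\Big[\prod_{j=0}^pL_jq_j\,\Big|\,D=0\Big].$$

By Assumption 3, there are linear maps $M_j:\mathcal F\to\mathcal F$ with $L_jM_jq=U_jL_jq$. To construct them, make a choice on a Hamel basis and extend linearly. Since $U_0=\sum_{j\ge1}U_j$,

$$P(M_0q_0,q_1,\dots,q_p)=\sum_{j=1}^pP(q_0,\dots,M_jq_j,\dots,q_p). \tag{2}$$

Equation (2) is linear in the unknown maps and involves only the observed distribution. Every structure that fits the data supplies a solution. The next lemma describes all solutions on the latent side.

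**Lemma 1.** *Let $V=(V_1,\dots,V_p)$ satisfy Assumption 4. Put $V_0=\sum_{j\ge1}V_j$, $I_0=\sum_{j\ge1}I_j$ and $\tau(f_0,\dots,f_p)=\mathbf E\prod_{j\ge0}f_j(V_j)$. Suppose that linear maps $N_j:C^\infty(I_j)\to L^\infty(I_j)$ satisfy*

$$\tau(N_0f_0,f_1,\dots,f_p)=\sum_{j=1}^p\tau(f_0,\dots,N_jf_j,\dots,f_p) \tag{3}$$

*for all smooth $f_0,\dots,f_p$. Then there are constants $\gamma,\gamma_0,\dots,\gamma_p$ with $\gamma_0=\sum_{j\ge1}\gamma_j$ such that*

$$N_jf(v)=(\gamma v+\gamma_j)f(v)\qquad\text{for } j=0,\dots,p.$$

Theorem 1 states the identification result.

**Theorem 1.** *Let a structure satisfy Assumptions 1–4. Let a second structure, with traits $U'$, satisfy Assumptions 1–3 and generate the same distribution of $(Y,D,X)$. Then there are $\gamma\ne0$ and $c\in\mathbb R^p$ such that the distribution of $(Y(1),Y(0),D,X,U')$ in the second structure equals that of $(Y(1),Y(0),D,X,\gamma U+c)$ in the first. In particular, every DTE parameter is identified.*

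*Proof.* See Appendix A.3.

The second structure need not satisfy Assumption 4. Its traits may be discrete, or may coincide as in a scalar latent rank model. No centering or labeling condition on the proxies is used.

*Remark 1.* Independence of $Y(1)$ and $Y(0)$ given $U$ enters only in the last line of the proof. Without it, the distribution of $(Y(d),U)$ for each $d$ is still identified up to the same normalization, and so is the average treatment effect in Example 2. Applied to one arm, the proof identifies the regression of an outcome on an additive index of mismeasured regressors.

*Remark 2.* One trait is not enough. Let $D$ be randomized and $U$ uniform on $[0,1]$. Let each of $X$, $Y(0)$ and $Y(1)$ independently equal $U$ with probability $0.9$, and be a fresh uniform draw otherwise. The same data arise if $U'=X$ and each outcome equals $U'$ with probability $0.81$. Both structures satisfy Assumptions 1–3, but $\Pr\{\Delta=0\}$ is $0.81$ in the first and $0.81^2$ in the second. For any $p$, the choice $U'=X$ likewise shows that some restriction such as Assumption 2 is needed.

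*Remark 3.* The shape of the support matters in Lemma 1. If $V$ is uniform on the triangle $\{v\ge0:v_1+v_2\le1\}$, then $\tau$ is proportional to $\int_0^1f_0\,(f_1*f_2)$. Hence $N_0=0$ and $N_1f=-N_2f=\int_0^vf$ solve (3).

## 4 Implementation

In this section I rescale each trait to $[0,1]$. The index becomes $U_0=\ell\cdot U\in[0,1]$, with positive weights $\ell_j$ that sum to one. Let $\mu_d$ be the density of $U$ on the event $D=d$, and let $Kq=\mathbf E[q(Y(1))\mid U]$. A structure is then

$$\xi=(\ell,\mu_0,\mu_1,L_0,\dots,L_p,K).$$

The only remaining indeterminacy is the reflection $U\mapsto\mathbf 1-U$. Write $\|\cdot\|_k$ for the $C^k$ norm, and fix a compact interval $\mathcal W$ and constants $c>0$ and $(C_k,m_k)_{k\ge0}$.

**Assumption 5** *(regularity).*

- **a.** $p\ge2$, and the potential outcomes and proxies take values in $\mathcal W$.
- **b.** $\ell_j\ge c$, $\mu_d\ge c$ on $[0,1]^p$, and $\|\mu_d\|_k\le C_k$ for all $k$.
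- **c.** Each $L_j$ has a linear right inverse $R_j:C^\infty[0,1]\to C^\infty(\mathcal W)$. Each $A\in\{L_j,R_j,K\}$ satisfies $\|Af\|_k\le C_k\|f\|_{m_k}$ for all $k$.

Let $\mathfrak M$ be the class of structures satisfying Assumptions 1, 2 and 5. Its members satisfy Assumptions 3 and 4 with $\mathcal F=C_b^\infty$. The bounded measurements in Proposition 1(a) and (b) satisfy part c for suitable constants.

### 4.1 Latent structure estimation

Let $P_\xi$ be the distribution of $O=(Y,D,X)$ under $\xi$, and $\theta_\xi$ the value of the parameter. Let $H^r$ be the Sobolev space of order $r$ on $\mathcal W^{p+1}$, with one copy for each value of $D$. Denote the dual norm by $\|\cdot\|_{-r}$ and set $r_0=p+1$.

Split a sample of size $2n$ into halves with empirical distributions $\mathbb P_1$ and $\mathbb P_2$. Let $\hat\xi$ minimize $\|P_\xi-\mathbb P_1\|_{-r_0}$ to within $1/n$. For measurability, minimize over a countable subset of $\mathfrak M$ that is dense in this distance.

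**Theorem 2.** *For all $\eta>0$ and $k$, there are $m$ and $C$ with the following property. With probability tending to one uniformly over $\mathfrak M$, and up to a reflection,*

$$|\hat\ell-\ell|+\sum_d\|\hat\mu_d-\mu_d\|_k+\sup_{\|q\|_m\le1}\Big(\|\hat Kq-Kq\|_k+\sum_j\|\hat L_jq-L_jq\|_k\Big)\le Cn^{-1/2+\eta}.$$

*Proof.* See Appendix A.5.

### 4.2 Distributional treatment effect estimator

Let $\theta$ be one of the following:

1. $\mathbf E[H(Y(1),Y(0))]$ for a smooth function $H$.
2. $F_\Delta(z)$ for a given $z$. In this case, restrict $\mathfrak M$ to structures with $|F_\Delta^{(k)}|\le C_k$ for all $k$ on a fixed neighborhood of $z$.

The restriction in the second case holds, for instance, when $Y(1)$ has a uniformly smooth density given $U$.

Let $\delta_n=n^{-1/2}\log n$ and $\mathcal N=\{\xi\in\mathfrak M:\|P_\xi-P_{\hat\xi}\|_{-r_0}\le\delta_n\}$. I look for a continuous function $\psi$ that is approximately orthogonal to the first-step error:

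$$\sup_{\xi\in\mathcal N}\big|\theta_\xi-\theta_{\hat\xi}-(P_\xi-P_{\hat\xi})\psi\big|\le n^{-2/3}. \tag{4}$$

Let $\hat\psi$ be a solution whose supremum norm is within one of the smallest possible, and let $\hat\psi=0$ if there is no solution. Controlling the worst-case bias in this way follows Donoho (1994) and Armstrong and Kolesár (2018). The DTE estimator is

$$\hat\theta=\theta_{\hat\xi}+(\mathbb P_2-P_{\hat\xi})\hat\psi.$$

Let $\hat\sigma$ be the larger of $n^{-1/10}$ and the standard deviation of $\hat\psi$ under $\mathbb P_2$.

**Theorem 3.** *The following hold uniformly over $\xi\in\mathfrak M$.*

- *(a) For large $n$, (4) has a solution, and $\|\hat\psi\|_\infty=O(n^\eta)$ for every $\eta>0$. With probability tending to one,*
$$|\hat\theta-\theta_\xi-(\mathbb P_2-P_\xi)\hat\psi|\le n^{-2/3}.$$
- *(b) The interval $\hat\theta\pm z_{1-\alpha/2}\,\hat\sigma/\sqrt n$ has asymptotic coverage at least $1-\alpha$. Its length is $O(n^{-1/2+\eta})$ for every $\eta>0$.*
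- *(c) If $\mathrm{Var}_\xi(\hat\psi)$ is bounded away from zero in probability, then $\sqrt n(\hat\theta-\theta_\xi)/\hat\sigma$ converges in distribution to a standard normal.*

*Proof.* See Appendix A.6.

## 5 Conclusion

An additive index in one potential outcome can replace an entire set of proxies. With two or more traits, one measurement of each identifies the distribution of treatment effect without rank invariance, and inference is possible with continuous traits.

Several questions remain. The results do not cover purely normal errors or a nonadditive index. The rate is nearly parametric, and I do not claim that exactly $n^{-1/2}$ is attainable. Finally, the estimator is defined by infinite-dimensional optimization, and I have not studied its computation or finite-sample performance. The linearity of (2) suggests a simpler estimator based on a singular value decomposition.

# APPENDIX

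## A Proofs

I use the extension theorem of Seeley (1964): smooth functions on a box have a linear extension to compactly supported smooth functions that is bounded in every $C^k$ norm. A tilde on a function in A.1 and A.4 denotes this extension.

### A.1 Proof for Proposition 1

In (a) and (b), $L$ maps $C_b^\infty$ into $C^\infty(I)$, so it suffices to show that $L$ is onto.

(a) Under the bound on the characteristic function, divide the Fourier transform of $\tilde f$ by that of the convolution kernel and invert. For $e$ uniform on $[0,1]$, take $q(w)=\sum_{i\ge1}\tilde f'(w-i)$. Other uniform laws follow by rescaling.

(b) Let $\sigma\ge0$ be the scale of $e$, and set $R^0f=(1-\sigma^2\partial^2)\widetilde{(f/\pi)}$. Then $LR^0=\mathrm{Id}+Q$. Integration by parts shows that $Q$ maps $C^0(I)$ continuously into $C^\infty(I)$. By Fredholm theory, the range of $L$ is closed and has finite codimension.

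Suppose that a distribution $\nu$ supported in $I$ annihilates this range. Taking $q=(1-\sigma^2\partial^2)\varphi$ with $\varphi\in C_c^\infty(\mathbb R)$ gives

$$\nu(\pi\varphi)=-\int\varphi(w)\,\nu\big[(1-\sigma^2\partial_w^2)k(w,\cdot)\big]\,dw.$$

Hence $\nu$ is a smooth function, and completeness gives $\nu=0$. Thus $L$ is onto. Composing $R^0$ with a generalized inverse of $\mathrm{Id}+Q$ and adding a finite-rank term gives a continuous linear right inverse.

(c) On bounded functions supported in $I$, we have $L=\pi\,\mathrm{Id}+(1-\pi)Q$ with $\|Q\|\le1$ in the supremum norm. A Neumann series inverts $L$. ∎

### A.2 Proof for Lemma 1

Translate so that $I_j=[0,\ell_j]$, and let $B=\prod_{j\ge1}I_j$. Any $p$ of the variables $V_0,\dots,V_p$ determine $V$ linearly. By the density of polynomials:

(∗) If $f$ is bounded, and $\tau$ vanishes whenever its $j$-th argument is $f$ and its other arguments are smooth, then $f=0$ almost everywhere.

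**Step 1: continuity.** Suppose that $f_i\to0$ in $C^\infty$ and $N_jf_i\to g$ in $L^\infty$. Then (3) and (∗) give $g=0$. By the closed graph theorem, $\|N_jf\|_\infty\le C\|f\|_m$ for some $C$ and $m$.

**Step 2: $N_j$ is local for $j\ge1$.** Take $j=1$, and put $S=V_0-V_1$ and $\bar s=\ell_0-\ell_1>0$. The pair $(V_1,S)$ has a density that is positive almost everywhere on $I_1\times[0,\bar s]$.

If the support of $h$ lies strictly to the left of the support of $f$, then $f(V_1)h(V_0)=0$. With $f_0=h$ and $f_1=f$, the terms with $j\ge2$ in (3) therefore vanish, and

$$\mathbf E[N_1f(V_1)\,h(V_0)\,g(S)]=\mathbf E[f(V_1)\,N_0h(V_0)\,g(S)]. \tag{5}$$

This holds for polynomial $g$, hence for all bounded $g$.

For $x\in I_j$ and $x'\in\mathbb R$, let $Z_j(x,x')$ be the following statement: for some $\epsilon>0$, every $f$ supported within $\epsilon$ of $x$ has $N_jf=0$ almost everywhere on $I_j\cap(x'-\epsilon,x'+\epsilon)$.

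Let $0\le w<x\le\ell_1$ and $0<s<\bar s$, and consider $f,h,g$ supported in sufficiently small neighborhoods of $x,w,s$. By positivity of the density, the left side of (5) vanishes for all such triples exactly when $Z_1(x,w-s)$ holds. The right side vanishes for all such triples exactly when $Z_0(w,x+s)$ holds. Hence

$$Z_1(x,w-s)\iff Z_0(w,x+s). \tag{6}$$

Fix $t>0$ and put $s=\min(t,\bar s)/3$. For $t\le x\le\ell_1$, let $w=x-t+s$. Applying (6) to $(x-s,w,2s)$ and to $(x,w,s)$ gives

$$Z_1(x-s,x-s-t)\iff Z_0(w,x+s)\iff Z_1(x,x-t).$$

The statement $Z_1(x,x-t)$ is vacuously true for $x<t$, so by induction it holds for all $x\in I_1$. Reflecting every $V_j$ to $\ell_j-V_j$ gives $Z_1(x,x+t)$ as well. By a partition of unity, $N_1f$ vanishes almost everywhere outside the support of $f$.

**Step 3: $N_j$ is a differential operator for $j\ge1$.** This is the argument behind Peetre's (1960) theorem. Solving a triangular system, choose $a_{jk}\in L^\infty$ such that $E=N_j-\sum_{k\le m}a_{jk}\partial^k$ annihilates polynomials of degree at most $m$.

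Let $T_xf$ be the Taylor polynomial of degree $m$ at $x$. Let $\chi_\epsilon$ be a rescaled cutoff that equals one on $(x-\epsilon,x+\epsilon)$. On that interval, $Ef=E[\chi_\epsilon(f-T_xf)]$ by locality. The bracket has $C^m$ norm $O(\epsilon)$, uniformly in $x$. Hence $\|Ef\|_\infty=O(\epsilon)$ for every $\epsilon$, and $E=0$.

**Step 4: the order is zero.** Let $m$ now be the largest order that occurs in $N_1,\dots,N_p$, with $m=0$ if all of them vanish. In (3), take $f_0=e^{-\omega v}$ and $f_j=e^{\omega v}g_j$, and put $F=\prod_{j\ge1}g_j(v_j)$. This gives

$$\mathbf E\Big[\sum_{j\ge1}\sum_{k\le m}a_{jk}(V_j)\,(\partial_j+\omega)^kF(V)\Big]=\mathbf E[F(V)\,b_\omega(V_0)],\qquad b_\omega=e^{\omega v}N_0e^{-\omega v}. \tag{7}$$

The left side is a polynomial in $\omega$. By interpolation at $\omega=0,\dots,m$, each of its coefficients has the form $\mathbf E[F(V)b(V_0)]$ with $b$ bounded.

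The coefficient of $\omega^m$ gives $\sum_ja_{jm}(v_j)=b(\sum_jv_j)$ almost everywhere on $B$. Applying $\partial_i-\partial_j$ in the sense of distributions gives $a_{im}'(v_i)=a_{jm}'(v_j)$ for $i\ne j$. Since $p\ge2$, it follows that $a_{jm}(v)=\gamma v+\gamma_j$ with a common slope $\gamma$.

Suppose that $m\ge1$, so that the vector field $a(v)=(\gamma v_j+\gamma_j)_{j\ge1}$ is not zero. The coefficient of $\omega^{m-1}$ gives

$$\mathbf E[a(V)\cdot\nabla F(V)]=\mathbf E[\beta(V)F(V)] \tag{8}$$

for a bounded function $\beta$. This holds for all polynomials $F$, hence for all $F\in C^1(\mathbb R^p)$.

Let $\Phi_t$ be the flow of $a$, and let $F\ge0$ be smooth with zero set $B$. Applying (8) to $F\circ\Phi_t$ shows that $y(t)=\mathbf EF(\Phi_tV)$ satisfies $|y'|\le\|\beta\|_\infty\,y$. Since $y(0)=0$, we have $y\equiv0$. Thus $\Phi_tB\subset B$ for every real $t$. This is impossible, because every nonconstant orbit of $a$ is unbounded.

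Therefore $m=0$, and $N_jf=(\gamma v+\gamma_j)f$ for $j\ge1$. The formula for $N_0$ follows from (3) and (∗). ∎

### A.3 Proof for Theorem 1

Primes refer to the second structure. Choose linear maps $M_j'$ with $L_j'M_j'q=U_j'L_j'q$. They satisfy (2). By Assumption 3 with $q=1$, choose linear maps $R_j:C^\infty(I_j)\to\mathcal F$ with $L_jR_jf=f$.

Let $V$ have the distribution of $U$ given $D=0$. It satisfies Assumption 4, since $\Pr\{D=0\mid U\}>0$. Setting $q_j=R_jf_j$ in (2) shows that $N_j=L_jM_j'R_j$ satisfies (3). By Lemma 1, $N_j$ is multiplication by $\gamma v+\gamma_j$.

Now use (2) with an arbitrary $q\in\mathcal F$ in position $j$, and with $R_if_i$ in the other positions. By (∗),

$$L_jM_j'q=(\gamma U_j+\gamma_j)L_jq\qquad\text{almost surely}.$$

Iterate this identity and use Assumption 1. For bounded $g$ and integers $k_j\ge0$,

$$
\begin{aligned}
\mathbf E'\Big[g(Y,D)\prod_{j\ge1}(U_j')^{k_j}q_j(X_j)\Big]
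&=\mathbf E'\Big[g(Y,D)\prod_{j\ge1}\big((M_j')^{k_j}q_j\big)(X_j)\Big]\\
&=\mathbf E\Big[g(Y,D)\prod_{j\ge1}\big((M_j')^{k_j}q_j\big)(X_j)\Big]\\
&=\mathbf E\Big[g(Y,D)\prod_{j\ge1}(\gamma U_j+\gamma_j)^{k_j}q_j(X_j)\Big].
\end{aligned}
$$

The traits are bounded and $\mathcal F$ determines distributions. Hence $(Y,D,X,U')$ and $(Y,D,X,\gamma U+c)$ have the same distribution, where $c=(\gamma_1,\dots,\gamma_p)$.

If $\gamma=0$, then $U'$ is constant, and $Y$ is independent of $X$ given $D=0$. This is impossible: given $D=0$, the covariance of $(R_0v)(Y)$ and $\sum_{j\ge1}(R_jv)(X_j)$ is $\mathrm{Var}(V_0)>0$.

Finally, the distribution of $Y(d)$ given $U$ is that of $Y$ given $U$ and $D=d$. Conditional independence then determines the joint distribution. ∎

### A.4 Stability

Let $\delta\in(0,1]$. Constants below depend only on the stated bounds, and not on $\delta$ or on the particular structures.

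A linear map $A$ between spaces of smooth functions is *bounded* if for every $k$ there are $m$ and $C$ with $\|Af\|_k\le C\|f\|_m$. It is *negligible*, written $A\approx0$, if $\delta^{\eta-1}A$ is bounded for every $\eta>0$. The same terms apply to functions, numbers and multilinear forms. Composition with bounded maps preserves negligibility.

By smooth periodic extension and Fourier expansion, such estimates extend from products of univariate functions to smooth functions of several variables. I use two further facts.

**(I)** *Let $A$ be bounded, with values in smooth functions on a box whose sides are bounded below. If $\int(Af)g\approx0$ for $g$ supported in the interior, then $A\approx0$.*

Indeed, a one-sided mollifier of width $h$ with vanishing moments gives, for a smooth function $u$ on a box of dimension at most $p$,

$$\|u\|_k\le Ch^J\|u\|_{k+J}+Ch^{-k-m-p}\sup_{\|g\|_m\le1}\Big|\int ug\Big|.$$

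Choose the order $m$ that corresponds to the exponent $\eta/2$. Then take $J$ large and $h=\delta^{1/J}$.

**(II)** *Let the density of $V$ be bounded in every $C^k$ norm and bounded away from zero on $B$. If $A$ is bounded and $\tau(f_0,\dots,Af,\dots,f_p)\approx0$, then $A\approx0$.*

This follows from (I), since every smooth function of $V$ is a smooth function of the other $p$ variables.

**Lemma 2.** *Let $V$ have a density $\mu$ as in (II), on $B=\prod_{j\ge1}[0,\ell_j]$ with $c\le\ell_j\le1$. Let $N_j:C^\infty(I_j)\to C^\infty(I_j)$ be bounded and satisfy (3) with $\approx$ in place of equality. Then $N_jf\approx(\gamma v+\gamma_j)f$ for bounded constants with $\gamma_0=\sum_{j\ge1}\gamma_j$.*

*Proof.* **Step 1: away from the diagonal.** Write $y=(v_2,\dots,v_p)$ and $s=\sum_{j\ge2}v_j$. For a smooth function $F(x,w)$ on $I_1\times I_0$ that vanishes on $\{w\ge x\}$, define

$$
\mathsf A_y(F)=\int_{I_1}[N_1F(\cdot,x+s)](x)\,\mu(x,y)\,dx,\qquad
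\mathsf B_y(F)=\int_{I_1}[N_0F(x,\cdot)](x+s)\,\mu(x,y)\,dx.
$$

Apply the hypothesis to $F(v_1,v_0)g(y)$. As in (5), the terms with $j\ge2$ vanish. By (I), $\mathsf A_y\approx\mathsf B_y$ together with all derivatives in $y$.

Let $\rho_i(x)=\partial_i\log\mu(x,0)$, and suppose that $F(\ell_1,\cdot)=0$. Differentiating in $v_2$ at $y=0$ gives

$$\partial_2\mathsf A_0(F)=\mathsf A_0\big(\partial_wF+\rho_2(w)F\big),\qquad
\partial_2\mathsf B_0(F)=\mathsf B_0\big(-\partial_xF+(\rho_2-\rho_1)(x)F\big).$$

The second formula uses integration by parts in $x$. The boundary terms vanish because $F(0,\cdot)=F(\ell_1,\cdot)=0$. Since $\mathsf A_0\approx\mathsf B_0$,

$$\mathsf A_0\big(\partial_xF+\partial_wF+[\rho_2(w)-\rho_2(x)+\rho_1(x)]F\big)\approx0.$$

Every smooth $G$ that vanishes on $\{w\ge x\}$ arises as the argument of $\mathsf A_0$ in this display. To see this, integrate the transport equation along the lines on which $x-w$ is constant, starting from $F=0$ at $x=\ell_1$. The solution $F$ vanishes on $\{w\ge x\}$, and the map $G\mapsto F$ is bounded. Dividing $G$ by $\mu(w,0)$, we obtain

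$$\mathsf n(G):=\int_{I_1}[N_1G(\cdot,x)](x)\,dx\approx0.$$

Reflection gives the same for $G$ that vanishes on $\{w\le x\}$. Hence $\mathsf n(G)\approx0$ for all $G\in C^\infty(I_1^2)$ that vanish to infinite order on the diagonal.

**Step 2: on the diagonal.** Fix $\eta>0$. Choose $m$ so large that $\mathsf n$ is continuous in $C^m$ and $|\mathsf n(G)|\le C\delta^{1-\eta}\|G\|_m$ for these $G$. By a cutoff argument, the bound extends to smooth $G$ whose derivatives up to order $m$ vanish on the diagonal. Apply it to

$$G(x,w)=\Big[f(x)-\sum_{k\le m}f^{(k)}(w)\frac{(x-w)^k}{k!}\Big]g(w).$$

For the rest of the proof, replace $\delta$ by $\delta^{1-\eta}$. By (I), $N_1\approx\sum_{k\le m}a_{1k}\partial^k$, where the functions $a_{1k}(w)=[N_1(\cdot-w)^k](w)/k!$ are bounded. The same holds for every $j\ge1$.

**Step 3: reduction of the order.** Equation (7) now holds with $\approx$, and the functions $b_\omega$ are bounded in every $C^k$ norm. The coefficient of $\omega^m$ and (I) give $\sum_ja_{jm}(v_j)\approx b(\sum_jv_j)$. Differentiating gives $a_{jm}\approx\gamma v+\gamma_j$.

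If $m\ge1$, the coefficient of $\omega^{m-1}$ gives (8) with $\approx$ and a bounded smooth $\beta$. Testing with $F$ supported in the interior and using (I) yields $\operatorname{div}(a\mu)+\beta\mu\approx0$ on $B$. By the divergence theorem, $\int_{\partial B}F\mu\,a\cdot\nu\approx0$ for all $F$, where $\nu$ is the outer normal. A fixed nonnegative bump at the center of each face gives $\gamma_j\approx0$ and $\gamma\ell_j+\gamma_j\approx0$. Thus $a_{jm}\approx0$, and $m$ can be lowered by one.

At $m=0$ we obtain the claim for $j\ge1$, and (II) gives it for $j=0$. The constants can be read off from the endpoint values of $N_j1$, so they may be chosen independently of $\eta$. Since $\eta$ was arbitrary, the lemma follows. ∎

For inference I need to compare $\xi\in\mathfrak M$ with objects that need not be probability models. A *pseudo-structure* is a tuple $\xi'=(\ell',\mu_d',L_j',K')$ with bounded components such that:

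- $\ell_j'\ge c/2$ and $\sum_j\ell_j'=1$;
- $L_j'1=1$ and $K'1=1$;
- $L_j'R_j'\approx\mathrm{Id}$ for some bounded maps $R_j'$.

Its observed forms and its DTE form are

$$
\begin{aligned}
P_0'(q_0,\dots,q_p)&=\int L_0'q_0(\ell'\cdot u)\prod_{j\ge1}L_j'q_j(u_j)\,\mu_0'(u)\,du,\\
P_1'(g,q_1,\dots,q_p)&=\int K'g(u)\prod_{j\ge1}L_j'q_j(u_j)\,\mu_1'(u)\,du,\\
\theta'(g,h)&=\int K'g(u)\,L_0'h(\ell'\cdot u)\,(\mu_0'+\mu_1')(u)\,du.
\end{aligned}
$$

For a structure, these are the observed moments in the two arms and $\mathbf E[g(Y(1))h(Y(0))]$.

**Lemma 3.** *Let $\xi\in\mathfrak M$, and let $\xi'$ be a pseudo-structure with $P_d\approx P_d'$ for $d=0,1$. Then $\theta\approx\theta'$. If also $\xi'\in\mathfrak M$, then $\xi\approx\xi'$ up to a reflection.*

*Proof.* By boundedness, we may assume that $\delta$ is small. Put $\ell_0'=1$ and $M_j'q=R_j'(\ell_j'uL_j'q)$. These maps satisfy (2) with $\approx$ for $P_0'$, and hence for $P_0$.

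Apply Lemma 2 to $L_jM_j'R_j$ in the coordinates $V_j=\ell_jU_j$. Then argue as in A.3, with (II) in place of (∗). This gives bounded affine functions $\alpha_j$ such that

$$L_jM_j'q\approx\ell_j'\alpha_jL_jq,\qquad\alpha_0(\ell\cdot u)=\sum_{j\ge1}\ell_j'\alpha_j(u_j). \tag{9}$$

The slope of $\alpha_0$ is $\gamma$, and the slope of $\alpha_j$ is $\gamma\ell_j/\ell_j'$.

Let $S_j=L_jR_j'$. The function $q-R_j'L_j'q$ has a negligible image under $L_j'$. Inserting it in position $j$ therefore makes $P_0'$, and hence $P_0$, negligible. By (II), $L_j\approx S_jL_j'$, and in particular $S_j1\approx1$. Taking $q=R_j'f$ in (9) gives $S_j(uf)\approx\alpha_jS_jf$.

For smooth $f$ on $\mathbb R$, write $f(u)=f(z)+(u-z)f_z(u)$. Apply $S_j$, evaluate at $v$, and set $z=\alpha_j(v)$. The result is $S_jf\approx f\circ\alpha_j$ in the supremum norm, and hence in every norm by (I). Thus

$$L_jq\approx\widetilde{L_j'q}\circ\alpha_j. \tag{10}$$

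Differentiating (10) with $j=0$ and $q=R_0u$ shows that $|\gamma|$ is bounded away from zero. Hence $\alpha=(\alpha_1,\dots,\alpha_p)$ has a bounded inverse.

Now insert $q_j=R_j'f_j$ into $P_d\approx P_d'$. For smooth $F$ on $\mathbb R^p$,

$$\int F\mu_d'\approx\int(F\circ\alpha)\,\mu_d,\qquad\int F\,(K'g)\,\mu_1'\approx\int(F\circ\alpha)\,(Kg)\,\mu_1. \tag{11}$$

Compare the second relation with the first applied to $F\cdot\widetilde{K'g}$. By (I), $Kg\approx\widetilde{K'g}\circ\alpha$. Together with (9)–(11), this gives $\theta\approx\theta'$.

Suppose now that $\xi'\in\mathfrak M$, and reflect so that $\gamma>0$. By (11), $\mu_0'$ and the image of $\mu_0$ under $\alpha$ differ negligibly as linear forms. They are supported on $[0,1]^p$ and $\alpha([0,1]^p)$, and both have densities bounded away from zero there.

Testing with bumps that lie in one box but not the other shows that the boxes approach each other as $\delta\to0$. By (I), the two densities differ negligibly on the intersection. Next test with a fixed nonnegative bump at the center of a face. Up to a negligible term, the difference is plus or minus an integral over the slab between the two corresponding faces. The width of that slab is therefore negligible.

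Thus $\alpha\approx\mathrm{Id}$. It follows that $\gamma\approx1$, $\ell\approx\ell'$ and $\alpha_0\approx\mathrm{Id}$. The relations above and (I) then give $\xi\approx\xi'$. ∎

### A.5 Proof for Theorem 2

Point evaluations are bounded on $H^{r_0}$, so $\mathbf E\|\mathbb P_1-P_\xi\|_{-r_0}^2\le C/n$. By construction,

$$\|P_{\hat\xi}-P_\xi\|_{-r_0}\le2\|\mathbb P_1-P_\xi\|_{-r_0}+1/n.$$

This is at most $\delta_n$ with probability tending to one, uniformly over $\mathfrak M$. Apply Lemma 3 with $\delta=\delta_n$. ∎

### A.6 Proof for Theorem 3

**Step 1: expansion.** First let $H$ be smooth, and put $\epsilon_n=\delta_n^{0.9}$. By Lemma 3, every $\xi\in\mathcal N$ equals $\hat\xi+\epsilon_n\zeta$ up to a reflection, with $\zeta$ in a fixed set $\mathcal Z$.

We may take $\mathcal Z$ to consist of all tuples $\zeta=(\dot\ell,\dot\mu_d,\dot L_j,\dot K)$ that obey the bounds supplied by that lemma and satisfy $\sum_j\dot\ell_j=0$, $\dot L_j1=0$ and $\dot K1=0$. This set is convex, symmetric and bounded.

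Let $\dot P$ and $\dot\theta$ be the derivatives at $\hat\xi$ of the forms in A.4. For some fixed $r\ge r_0$, $k$ and $t_0>0$, and all $0<t\le t_0$ and $\zeta\in\mathcal Z$,

$$\|P_{\hat\xi+t\zeta}-P_{\hat\xi}-t\dot P\zeta\|_{-r}\le Ct^2,\qquad|\theta_{\hat\xi+t\zeta}-\theta_{\hat\xi}-t\dot\theta\zeta|\le Ct^2\|H\|_k. \tag{12}$$

**Step 2: a linear bound.** Suppose that $\|\dot P\zeta\|_{-r}\le t\le t_0$. Then $\hat\xi+t\zeta$ is a pseudo-structure with $\delta=t^2$, because

$$(\hat L_j+t\dot L_j)(\hat R_j-t\hat R_j\dot L_j\hat R_j)=\mathrm{Id}-t^2(\dot L_j\hat R_j)^2.$$

Its observed forms are within $Ct^2$ of those of $\hat\xi$. By Lemma 3 and (12), for each $\eta>0$ there is $k$ such that $|\dot\theta\zeta|\le Ct^{1-\eta}\|H\|_k$. For $t>t_0$, the same bound follows from boundedness. Taking $t=\max(\|\dot P\zeta\|_{-r},1/n)$ gives

$$|\dot\theta\zeta|\le\Lambda\big(\|\dot P\zeta\|_{-r}+1/n\big),\qquad\Lambda=Cn^\eta\|H\|_k.$$

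**Step 3: an orthogonal moment.** The ball of radius $\Lambda$ in $H^r$ is convex and weakly compact. The function $\dot\theta\zeta-(\dot P\zeta)\psi$ is linear in $\zeta$, and affine and weakly continuous in $\psi$. The minimax theorem for concave-convex functions with one compact argument (Fan, 1953) gives

$$\min_{\|\psi\|_{H^r}\le\Lambda}\ \sup_{\zeta\in\mathcal Z}\big[\dot\theta\zeta-(\dot P\zeta)\psi\big]=\sup_{\zeta\in\mathcal Z}\big[\dot\theta\zeta-\Lambda\|\dot P\zeta\|_{-r}\big]\le\Lambda/n.$$

Since $\mathcal Z$ is symmetric, the bound also holds in absolute value. By (12), the minimizer makes the left side of (4) at most $C\Lambda(\epsilon_n/n+\epsilon_n^2)$. For small $\eta$, this is $o(n^{-2/3})$. The supremum norm of the minimizer is at most $C\Lambda$.

For $\theta=F_\Delta(z)$, approximate the indicator by

$$H_n(y_1,y_0)=\int_{-\infty}^{(z-y_1+y_0)/b}\kappa(s)\,ds,\qquad b=n^{-\eta/k}.$$

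Here $\kappa$ is a smooth compactly supported kernel of order at least $k/\eta$. Then $\|H_n\|_k=O(n^\eta)$, and $\mathbf EH_n(Y(1),Y(0))=F_\Delta(z)+O(1/n)$ uniformly over the class. The preceding argument applies with $\Lambda=O(n^{2\eta})$.

By A.5, the true structure lies in $\mathcal N$ with probability tending to one. On that event, (4) gives the expansion in (a).

**Step 4: normal approximation.** Condition on the first half of the sample, and let $\sigma^2=\mathrm{Var}_\xi(\hat\psi)$. The sample variance is $\sigma^2+O_p(n^{2\eta-1/2})$. Hence $\hat\sigma/\max(\sigma,n^{-1/10})\to1$ in probability, and the remainder $n^{-2/3}$ is $o(\hat\sigma/\sqrt n)$.

If $\sigma\ge n^{-1/5}$, the Berry–Esseen theorem shows that $\sqrt n(\mathbb P_2-P_\xi)\hat\psi/\sigma$ is within $O(n^{\eta-3/10})$ of a standard normal in Kolmogorov distance. If $\sigma<n^{-1/5}$, Chebyshev's inequality shows that $\sqrt n(\mathbb P_2-P_\xi)\hat\psi/\hat\sigma\to0$ in probability. All bounds are uniform over $\mathfrak M$, which proves (b) and (c). ∎
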